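\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\HH}{\op{H}^{\bullet}}
\newcommand{\Inv}{\op{Inv}^{\bullet}}
\newcommand{\sH}{\mathscr{H}^{\bullet}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sO}{\mathscr{O}}

\begin{document}
\title{Cohomological invariants of smooth stacks via curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
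Pirisi proved that the cohomological invariants of a smooth algebraic stack are the global sections of the Nisnevich sheaf associated with étale cohomology. We give a short proof, by reduction to curves, which needs neither the Bloch--Ogus theorem nor any substitute for the Gersten resolution.
\end{abstract}

\section{Introduction}

\emph{Conventions: $k_0$ is an arbitrary field, and $p$ is a positive integer invertible in $k_0$. All rings, schemes and stacks are over $k_0$. Algebraic stacks are those of \cite{St}, with no separation or quasi-compactness hypotheses. For a scheme or ring $X$ we put $\op{H}^n(X)=H^n_{\text{\'et}}(X,\mu_p^{\otimes n})$ and $\HH(X)=\bigoplus_n \op{H}^n(X)$. A Nisnevich neighbourhood of $x\in X$ is an étale $X$-scheme with a $k(x)$-point over $x$.}

\medskip

A cohomological invariant of an algebraic group attaches a Galois cohomology class to each torsor over a field \cite{GMS03}. In \cite{Pi18} Pirisi replaced torsors by the points of an algebraic stack, and added a condition relating the values at different points. To state it, recall that a Henselian DVR $R$ has the same cohomology as its residue field $k$. Restriction to the fraction field $K$ therefore gives a map $j_R:\HH(k)\simeq\HH(R)\to\HH(K)$.

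\begin{definition}
A \emph{cohomological invariant} $\alpha$ of an algebraic stack $\M$ assigns an element $\alpha(\xi)\in\HH(F)$ to each isomorphism class of objects $\xi\in\M(F)$, naturally in the field $F$. It is required to be \emph{continuous}: for $R,k,K$ as above and $\xi\in\M(R)$,
\begin{equation}\label{cont}
\alpha(\xi_K)=j_R(\alpha(\xi_k)).
\end{equation}
We write $\Inv(\M)$ for the ring of these invariants.
\end{definition}

The following is the main theorem of \cite{Pi18} (Theorems 1.3 and 4.4 there).

\begin{theorem}[Pirisi]\label{intro}
If the algebraic stack $\M$ is smooth over $k_0$, then
\[ \Inv(\M)=H^0(\M,\sH), \]
where $\sH$ is the sheaf associated with $T\mapsto\HH(T)$ on the Nisnevich site of $\M$-schemes.
\end{theorem}

The difficulty is that (\ref{cont}) only concerns DVRs, whereas the theorem says that an invariant is a cohomology class near a point of any codimension. Pirisi shows that the generic value of an invariant of a smooth scheme has no residues, and then extends it by the Gersten resolution of Bloch and Ogus \cite{BO74}. The later treatments by Di Lorenzo and Pirisi, for cycle modules \cite{DP21} and for torsion divisible by the characteristic \cite{DP22}, also compare invariants with sheafified cohomology through a Gersten-type sequence.

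We show that this step can be dropped. On a smooth curve over a field, (\ref{cont}) and excision show at once that every invariant is a cohomology class (Lemma \ref{curve}). By local acyclicity, a class on a fibre of a smooth curve over a Henselian ring $A$ has the same value on two sections that meet in the closed fibre. Moving one étale coordinate at a time, we deduce that an invariant of a smooth scheme $X$ cannot distinguish two $A$-points with the same reduction (Lemma \ref{rigid}). It remains to compare the tautological point of $X$ over $\sO^h_{X,x}$ with the constant point $x$ (Proposition \ref{local}).

The argument uses no purity theorem, coniveau filtration, presentation lemma or transfer, and it is the same over finite and imperfect fields. Its deepest input is the local acyclicity of smooth morphisms of relative dimension one. This is part of the foundations of étale cohomology, and the purity and duality theorems from which \cite{BO74} starts already depend on it. We do not reprove the further results of \cite{Pi18}, such as the identification with unramified cohomology or the version for cycle modules.

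Comparing two sections by way of relative curves is the pattern of the rigidity theorems of Suslin, Gillet--Thomason and Gabber in $K$-theory \cite{Su83,GT84,Ga92}; see \cite{Ja15} for other functors. In those theorems the case of curves rests on transfers and Picard groups, which the continuity condition lets us avoid. Two auxiliary statements below are known, and we prove them for completeness. Lemma \ref{generic} is Pirisi's. Lemma \ref{lift} goes back to Laumon and Moret-Bailly \cite[\S 6]{LMB00}, and is proved without separation hypotheses in \cite{DH23,CD24}; our proof is a variant of their constructions.

\section{Cohomology and invariants}

We first list the facts on étale cohomology that we take from the literature, besides the Hochschild--Serre spectral sequence.

\begin{enumerate}
\item[(H1)] If $R$ is a Henselian local ring with residue field $k$, then $\HH(R)\to\HH(k)$ is bijective \cite[VIII, 8.6]{SGA4}. If $R$ is also a DVR, then $j_R$ is injective \cite[Part I, 7.7]{GMS03}.

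\item[(H2)] The functor $\HH$ commutes with filtered colimits of rings \cite[III, 1.16]{Mi80}. It is unchanged by purely inseparable field extensions, as these preserve the absolute Galois group.

\item[(H3)] (Localization and excision \cite[III, 1.25, 1.28]{Mi80}.) Let $Z$ be a finite set of closed points of a noetherian scheme $C$, and let $\Lambda=\mu_p^{\otimes n}$. There is a functorial exact sequence
\[ H^n(C,\Lambda)\to H^n(C\smallsetminus Z,\Lambda)\to\bigoplus_{z\in Z}H^{n+1}_z(C,\Lambda), \]
and $H^{n+1}_z(C,\Lambda)=H^{n+1}_z(\Spec\sO^h_{C,z},\Lambda)$.

\item[(H4)] (Local acyclicity \cite[XV, 2.1]{SGA4}, \cite[VI, 4.15]{Mi80}.) Let $A^{sh}\to B^{sh}$ be a map of strict local rings induced by a smooth morphism of noetherian schemes. Let $\Omega$ be a separable closure of the residue field of a prime of $A^{sh}$. Then the cohomology of $B^{sh}\otimes_{A^{sh}}\Omega$ with coefficients in $\mathbb{Z}/p$ is $\mathbb{Z}/p$, concentrated in degree zero.
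\end{enumerate}

We will apply (H4) in the following form.

\begin{lemma}\label{acyclic}
Let $A$ be a noetherian Henselian local ring, and $F$ the residue field of a prime of $A$. Let $C$ be a smooth curve over $A$, let $c$ be a rational point of its closed fibre, and put $B=\sO^h_{C,c}$. Then $\HH(F)\to\HH(B\otimes_A F)$ is bijective.
\end{lemma}
\begin{proof}
Let $\Omega$ be a separable closure of $F$, and extend $A\to\Omega$ to $A^{sh}$. The Henselian rings $A$ and $B$ have the same residue field, so $B^{sh}=B\otimes_A A^{sh}$. Thus $B\otimes_A\Omega=B^{sh}\otimes_{A^{sh}}\Omega$ has the cohomology of a point by (H4). The Hochschild--Serre spectral sequence for $\Omega/F$ gives the claim.
\end{proof}

Invariants pull back along arbitrary morphisms of stacks. A class $\beta\in\HH(T)$ on a scheme $T$ \emph{induces} an invariant $\xi\mapsto\xi^*\beta$, which we also call $\beta$. For $\alpha\in\Inv(T)$ and $t\in T$ we write $\alpha(t)\in\HH(k(t))$ for the value at $\Spec k(t)\to T$. By naturality these values determine $\alpha$.

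\begin{lemma}[{\cite[4.5, 4.7]{Pi18}}]\label{generic}
An invariant $\alpha$ of a regular integral scheme $X$ that vanishes at the generic point is zero.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_d$ be a regular system of parameters at $x\in X$. Let $x_i$ be the point given by the prime $(u_1,\dots,u_i)$, so that $x_0$ is generic and $x_d=x$. The local ring of $\overline{\{x_{i-1}\}}$ at $x_i$ is a DVR; call its Henselization $R_i$. If $\alpha(x_{i-1})=0$ then $j_{R_i}(\alpha(x_i))=0$ by (\ref{cont}), and so $\alpha(x_i)=0$ by (H1).
\end{proof}

\section{The Nisnevich sites of a stack}

This section contains the geometry needed to pass from schemes to stacks.

\begin{lemma}\label{lift}
Let $\N$ be an algebraic stack and $K$ a field. Every $\xi:\Spec K\to\N$ factors through a scheme smooth over $\N$.
\end{lemma}
\begin{proof}
Choose a smooth map $U\to\N$ from an affine scheme with nonempty fibre over $\xi$. This fibre is smooth over $K$, so it has a point over a finite separable extension $K[t]/(f)$, say of degree $n$. Let $P\subset\mathbb{A}^n$ be the affine scheme of monic separable polynomials of degree $n$. Let $E\to P$ be the finite étale cover obtained by adjoining a root.

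Consider the stack $Y$ whose objects over a $P$-scheme $S$ are the maps $S\to\N$ together with a lifting of $E\times_P S\to\N$ to $U$. By construction $\xi$ lifts to $Y$. Over an étale cover $P'\to P$ that splits $E$ we have
\[ Y\times_P P'=P'\times(U\times_{\N}\dots\times_{\N}U), \]
with $n$ factors $U$. Hence $Y$ is an algebraic space, smooth over $\N$.

Suppose that $\N$ is itself an algebraic space. Remembering only the map $E\times_P S\to U$ gives a morphism from $Y$ to the Weil restriction $\op{Res}_{E/P}(E\times U)$, an affine scheme. Over $P'$ it becomes the inclusion of the fibre power above in $P'\times U^n$, so it is a monomorphism, locally of finite type. An algebraic space that is separated and locally quasi-finite over a scheme is a scheme \cite[03XX]{St}, so $Y$ is a scheme. For general $\N$, apply the construction twice.
\end{proof}

\begin{corollary}\label{locallift}
Let $T\to\N$ be a map from a scheme to an algebraic stack. Each $t\in T$ has a Nisnevich neighbourhood on which the map factors through a scheme smooth over $\N$. If $T$ is Henselian local, the map itself factors in this way.
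\end{corollary}
\begin{proof}
Factor $\Spec k(t)\to\N$ through a scheme $X$ smooth over $\N$. Then factor the resulting point of $T\times_{\N}X$ through a scheme $Y$ smooth over $T\times_{\N}X$. As $Y\to T$ is smooth, Hensel's lemma extends this $k(t)$-point of $Y$ to a section over $\sO^h_{T,t}$, hence over a Nisnevich neighbourhood of $t$. The last claim holds because a Nisnevich neighbourhood of the closed point of a Henselian local scheme has a section.
\end{proof}

\begin{definition}\label{sites}
Let $\M$ be smooth over $k_0$. We let $\sC$ be any one of the following categories, with Nisnevich covers: all $\M$-schemes, those smooth over $k_0$, or those smooth over $\M$. We let $\sH$ be the sheaf on $\sC$ associated with $\HH$. An element of $H^0(\M,\sH)$ is a family of sections $s_T\in\sH(T)$, for $T\in\sC$, compatible with pullback.
\end{definition}

\begin{remark}
The sites of \cite{Pi18} also allow quasi-separated algebraic spaces as objects, or \emph{smooth-Nisnevich} covers, that is, smooth representable maps through which all field-valued points lift. Neither variant changes the sheaves. Indeed, such a space has a Nisnevich cover by schemes \cite[II, \S 6]{Kn71}, and the proof of Corollary \ref{locallift} shows that a smooth-Nisnevich cover of a scheme is refined by a Nisnevich cover.
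\end{remark}

\section{$\Inv$ as a sheafification}

The ring $\sH(T)$ depends only on the small Nisnevich site of $T$, so it makes sense for every scheme $T$. It equals $\HH(T)$ when $T$ is Henselian local, since every cover then has a section. Pulling back to points thus defines a map of graded rings
\[ \sH(T)\longrightarrow\Inv(T). \]
This map is injective, because by (H1) and (H2) the stalk of $\sH$ at $t$ is $\HH(\sO^h_{T,t})=\HH(k(t))$. We regard it as an inclusion. If an invariant of $T$ is induced by a class on each member of a Nisnevich cover, then by injectivity these classes glue in $\sH$, and the invariant lies in $\sH(T)$.

We can now state Theorem \ref{intro} precisely.

\begin{theorem}\label{main}
Let $\M$ be an algebraic stack, smooth over $k_0$. For each site $\sC$ of Definition \ref{sites}, the rule $\alpha\mapsto(\alpha|_T)_{T\in\sC}$ is a degree-preserving ring isomorphism $\Inv(\M)\to H^0(\M,\sH)$.
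\end{theorem}

The proof starts in dimension one.

\begin{lemma}\label{curve}
Every invariant $\alpha$ of a smooth affine curve $C$ over a field is induced by a class in $\HH(C)$.
\end{lemma}
\begin{proof}
We may assume that $C$ is connected, with generic point $\eta$. By (H2), a homogeneous component of $\alpha(\eta)$ extends to a class $\beta\in\op{H}^n(C\smallsetminus Z)$, with $Z$ a finite set of closed points. For $z\in Z$, condition (\ref{cont}) says that the restriction of $\beta$ to the fraction field of $\sO^h_{C,z}$ extends to $\sO^h_{C,z}$. So the boundary of $\beta$ in $H^{n+1}_z(\Spec\sO^h_{C,z},\mu_p^{\otimes n})$ is zero, and $\beta$ extends to $C$ by (H3). Adding up the components, we get a class on $C$ that agrees with $\alpha$ at $\eta$, and hence everywhere by Lemma \ref{generic}.
\end{proof}

The same use of excision appears in \cite[\S 2]{DP22}, where it shows that the generic value of an invariant is unramified. The next lemma takes the place of the Bloch--Ogus theorem.

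\begin{lemma}\label{rigid}
Let $X$ be a scheme smooth over $k_0$, and let $\alpha\in\Inv(X)$. Let $A$ be a noetherian Henselian local ring, and $F$ the residue field of a prime of $A$. If $a,b\in X(A)$ have the same reduction modulo the maximal ideal, then $\alpha(a_F)=\alpha(b_F)$.
\end{lemma}
\begin{proof}
Let $x$ be the common reduction. As $A$ is local, we may shrink $X$ around $x$ and assume that it is affine, with an étale map $\phi:X\to\mathbb{A}^d$. By Hensel's lemma, $\phi$ identifies the $A$-points of $X$ reducing to $x$ with the vectors in $A^d$ reducing to $\phi(x)$. Changing one coordinate at a time, we may assume that $\phi(a)$ and $\phi(b)$ differ in only one coordinate.

Let $\mathbb{A}^1_A\to\mathbb{A}^d$ be the line on which this coordinate varies and the others keep their common values. Then $C=X\times_{\mathbb{A}^d}\mathbb{A}^1_A$ is a smooth affine curve over $A$, and $a,b$ are sections of $C$ through the same rational point $c$ of the closed fibre. Since $A$ is Henselian, both sections factor through $\Spec B$, where $B=\sO^h_{C,c}$. Thus $a_F$ and $b_F$ factor as
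\[ \Spec F\rightrightarrows\Spec(B\otimes_A F)\longrightarrow C_F\longrightarrow X, \]
where the first two arrows are $F$-morphisms. By Lemma \ref{curve}, the pullback of $\alpha$ to $C_F$ is induced by a class $\beta\in\HH(C_F)$. By Lemma \ref{acyclic}, the pullback of $\beta$ to $B\otimes_A F$ comes from some $\gamma\in\HH(F)$. Therefore $\alpha(a_F)=\gamma=\alpha(b_F)$.
\end{proof}

\begin{proposition}\label{local}
If the scheme $X$ is smooth over $k_0$, then $\sH(X)=\Inv(X)$.
\end{proposition}
\begin{proof}
Let $\alpha\in\Inv(X)$ and $x\in X$. By (H1) and (H2), the value $\alpha(x)$ extends to a class $\beta$ on a connected Nisnevich neighbourhood of $x$. Replace $X$ by this neighbourhood and $\alpha$ by $\alpha-\beta$. Then $\alpha(x)=0$, and it suffices to show that $\alpha$ vanishes on some Nisnevich neighbourhood of $x$.

Let $R=\sO^h_{X,x}$, with residue field $k$ and fraction field $K$. A lift of a transcendence basis of $k/k_0$ generates a subfield of $R$, which maps isomorphically onto a subfield of $k$. By Hensel's lemma, the separable closure $k'$ of the latter in $k$ also lifts to $R$. The extension $k/k'$ is finite and purely inseparable, so
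\[ A=R\otimes_{k'}k \]
is a noetherian Henselian local ring with residue field $k$, and the residue field $F$ at its generic point is purely inseparable over $K$. (In characteristic zero, $A=R$ and $F=K$.) The two points
\[ a:\Spec A\to\Spec R\to X,\qquad b:\Spec A\to\Spec k\xrightarrow{\ x\ }X \]
both reduce to $x$. By Lemma \ref{rigid},
\[ \alpha(a_F)=\alpha(b_F)=\alpha(x)_F=0. \]
So the generic value of $\alpha$ becomes zero in $\HH(F)$, and by (H2) it is already zero in $\HH(K)$. Now $K$ is the filtered colimit of the function fields of the connected Nisnevich neighbourhoods of $x$. By (H2) again, $\alpha$ vanishes at the generic point of one of them, and Lemma \ref{generic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in\Inv(\M)$ and $T\in\sC$. By Corollary \ref{locallift}, the map $T\to\M$ factors Nisnevich-locally through schemes $X$ smooth over $\M$. These are smooth over $k_0$, so $\alpha|_X\in\sH(X)$ by Proposition \ref{local}. Hence $\alpha|_T\in\sH(T)$, and the map in the statement is defined. It preserves sums, products and degrees, and it is injective by Lemma \ref{lift}.

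Conversely, let $(s_T)$ be a compatible family. Given a field $K$ and $\xi\in\M(K)$, use Lemma \ref{lift} to choose a scheme $X$ smooth over $\M$ and a lifting $x\in X(K)$. Put $\alpha(\xi)=s_X(x)$. Let $t\in T(K)$ be any other lifting, with $T\in\sC$. By the same lemma, the point $(t,x)$ of $T\times_{\M}X$ comes from a $K$-point $y$ of a scheme $Y$ smooth over $T\times_{\M}X$. As $Y$ is smooth over $T$, it belongs to $\sC$, and
\[ s_T(t)=s_Y(y)=s_X(x). \]
Thus $\alpha$ is well defined, is natural in $K$, and restricts to $s_T$ on every $T$. Finally, a map to $\M$ from the spectrum of a Henselian DVR factors through some $X$ smooth over $\M$, by Corollary \ref{locallift}. Since $s_X$ satisfies (\ref{cont}), so does $\alpha$.
\end{proof}

\end{document}
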